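\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\EITFF}{\operatorname{EITFF}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Equi-isoclinic Grassmannian codes of every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equi-isoclinic tight fusion frame (EITFF) is an optimal packing of $N$ subspaces of dimension $R$ in a space of dimension $D$. Examples in which $R$ does not divide $D$ cannot be direct sums of equiangular tight frames, and they have been found only for special parameters. We show that, when the redundancy is bounded and $N$ is large, the parameters are subject to no arithmetic condition. For each $\varepsilon>0$ there is an $N_0$ such that a complex EITFF exists for every $N\geq N_0$, every $R$, and every $D$ between $\varepsilon NR$ and $(1-\varepsilon)NR$. The threshold does not depend on $R$. When $R$ is even the EITFF can be taken to be real, even if $D$ is odd. The proof conjugates a sparse projection by Hadamard matrices. Most nonzero entries of this projection have a common modulus, and the adjustable ones are used to correct every defect exactly.
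\end{abstract}

\section{Introduction}

Fix integers with $N\geq2$ and $1\leq R\leq D\leq NR$, and let $\Phi_1,\dots,\Phi_N$ be real or complex $D\times R$ matrices with orthonormal columns. The overlap of their column spaces obeys the Welch bound~\cite{Welch,CHS,DHST}:
\begin{equation}\label{eq.welch}
\max_{i\neq j}\|\Phi_i^*\Phi_j\|_2^2\;\geq\;\tfrac1R\max_{i\neq j}\|\Phi_i^*\Phi_j\|_{\mathrm{Fro}}^2\;\geq\;\tfrac{NR-D}{D(N-1)}.
\end{equation}
Both inequalities are equalities exactly when $\sum_i\Phi_i\Phi_i^*$ is scalar and the matrices $\Phi_i^*\Phi_j$ with $i\neq j$ are a common multiple of unitaries. The subspaces then form an \emph{equi-isoclinic tight fusion frame}, or $\EITFF(D,N,R)$. They are an optimal code in the Grassmannian for both the spectral and the chordal distance.

The question of which triples $(D,N,R)$ occur goes back to Lemmens and Seidel~\cite{LS} and is largely open~\cite{BFJM}. Direct sums of equiangular tight frames (ETFs, the case $R=1$) only give triples with $R\mid D$. Fickus, Iverson, Jasper and Mixon~\cite{FIJM} therefore singled out the triples with $\gcd(D,R)=1$ and $R>1$. Extending work of Et-Taoui~\cite{EtTaoui}, they obtained infinite families of planes from Gauss sums. They also found a real $\EITFF(11,11,3)$, then only the second coprime example with $R>2$ up to complements. Since then the case $D=2R$ has been settled~\cite{FGI}, and further families have come from covers of complete graphs~\cite{covers} and from symmetric groups~\cite{symmetric}. An $\EITFF(N-1,N,2)$ is now known for every odd $N\geq3$, by a theorem of Benoist; see~\cite{FI}. In all of these families the three parameters are tied together by algebraic identities. Our main result requires only inequalities.

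\begin{theorem}\label{thm.main}
For every $\varepsilon>0$ there is an $N_0$ with the following property. Let $N\geq N_0$, let $R\geq1$, and let $\varepsilon NR\leq D\leq(1-\varepsilon)NR$. Then:
\begin{enumerate}
\item[(a)] a complex $\EITFF(D,N,R)$ exists;
\item[(b)] if $R$ is even, a real $\EITFF(D,N,R)$ exists.
\end{enumerate}
\end{theorem}

For context, since $N_0$ is independent of $R$, a single large $N$ admits every rational ratio $D/R$ in $[\varepsilon N,(1-\varepsilon)N]$, and admits it in lowest terms. In particular, every rank has infinitely many coprime examples. Part (b) supplies equi-isoclinic planes in odd-dimensional Euclidean spaces throughout the same range, and these cannot be obtained from complex lines by Hoggar's method~\cite{Hoggar}. Some restriction on $R$ is needed in (b), because real ETFs satisfy strong integrality conditions~\cite{STDH}. We do not settle the real case for odd $R\geq3$, and our $N_0$ is far too large for numerical use.

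The construction follows the pattern of Steiner ETFs~\cite{FMT}: the indices of a sparse projection are sorted into groups, and a Hadamard matrix is applied to each group. Section~2 collects the tools we cite. Section~3 builds sparse projections with adjustable entries, beginning with a variant of spectral tetris~\cite{tetris}. Section~4 shows how many entries can share one pair of groups, using the unbiased bases of Wocjan and Beth~\cite{WB}. It also treats the remainder of $N$ modulo the group size. Section~5 proves (a). As in~\cite{covers}, the Gram matrix there is supported on a cover of the complete graph. The plan of solving most constraints approximately and absorbing the error is borrowed from design theory~\cite{Keevash}. Section~6 proves (b) by inserting one copy of the smallest example of~\cite{EtTaoui}.

\section{Preliminaries}

Projections are orthogonal, and $J$ is an all-ones matrix. A matrix is \emph{flat} if its entries all have the same modulus. For $z,w\in\bbC$ we write $z\perp w$ if $\operatorname{Re}(\bar zw)=0$. In that case
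\begin{equation}\label{eq.perp}
|\pm z\pm w|^2=|z|^2+|w|^2\quad\text{for all choices of signs.}
\end{equation}
A \emph{Sylvester matrix} is the character table of $\bbF_2^j$. On $\bbF_2^j\times\bbF_2^j$, the \emph{bent function} $(a,a')\mapsto(-1)^{a\cdot a'}$ has Fourier transform $\pm2^j$, with the positive sign at $0$.

\subsection{Gram matrices}

Throughout, put
\[
p=\tfrac{D}{NR},\qquad c=\tfrac{p(1-p)}{N-1}.
\]
It suffices to construct a projection $P$, over the relevant field, that is an $N\times N$ array of $R\times R$ blocks satisfying
\begin{equation}\label{eq.goal}
P_{ii}=pI,\qquad c^{-1/2}P_{ij}\text{ is unitary for }i\neq j.
\end{equation}
Indeed, such a $P$ has rank $D$, and factoring $p^{-1}P=[\Phi_i^*\Phi_j]$ gives an $\EITFF(D,N,R)$. Passing to $I-P$ if necessary, we may assume $\varepsilon\leq p\leq\frac12$.

\subsection{Four tools}

Craigen~\cite{Craigen} proved that for odd $u>1$ there is a real Hadamard matrix of order $2^au$ with $a=4\lceil\frac16\log_2\frac{u-1}2\rceil+2$. Consequently
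\begin{equation}\label{eq.craigen}
2^au\text{ is the order of a real Hadamard matrix whenever }u\geq1\text{ and }a\geq\tfrac23\log_2u+6.
\end{equation}

By a theorem of Bollob\'as~\cite{Bollobas}, on every sufficiently large vertex set there is a $10$-regular graph in which each set $S$ of at most half the vertices has at least $2|S|$ outgoing edges. We call such a graph an \emph{expander}. By the max-flow min-cut theorem, every real function $e$ with sum zero on its vertices can be written as
\begin{equation}\label{eq.flow}
e_j=\sum_{j'\sim j}\phi_{jj'},\qquad \phi_{jj'}=-\phi_{j'j},\qquad|\phi_{jj'}|\leq\tfrac12\|e\|_\infty.
\end{equation}

\begin{lemma}\label{lem.horn}
Let $X$ be an $M\times M$ Hermitian matrix with spectrum in $[0,1]$ and at most $e$ eigenvalues outside $\{0,1\}$. If $M\geq2e/\eta^2$, then every vector in $[\eta,1-\eta]^M$ with sum $\operatorname{Tr}X$ is the diagonal of a unitary conjugate of $X$.
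\end{lemma}

\begin{proof}
By the Schur--Horn theorem~\cite{Horn}, it suffices to show that the $j$ largest entries of the vector sum to at most the sum of the $j$ largest eigenvalues. Let $u$ be the multiplicity of the eigenvalue $1$. The claim is clear if $j\leq u$ or $j\geq u+e$. Otherwise $M-j\geq\eta M-e\geq e/\eta$, so those entries sum to at most $\operatorname{Tr}X-e\leq u$.
\end{proof}

The last tool is a standard form of the Beck--Fiala argument~\cite{BF}.

\begin{lemma}\label{lem.round}
Consider finitely many random vectors, each taking finitely many values, all nonnegative and of $\ell^1$ norm at most $C$. One can select a value of each so that, in every coordinate, the sum of the selections is within $2C$ of the sum of the expectations.
\end{lemma}

\begin{proof}
Treat the probabilities as variables, and suppose $F>0$ of them lie in $(0,1)$. Call a coordinate active if the corresponding $F$ values total more than $2C$ there. Fewer than $F/2$ coordinates are active, and at most $F/2$ random vectors have a fractional variable. So we can move the fractional variables, preserving the total probabilities and the active coordinates, until one reaches $0$ or $1$. Repeat. A coordinate changes only after it becomes inactive, and then by at most $2C$.
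\end{proof}

\section{Sparse projections with adjustable entries}

Our first lemma averages the squared moduli of two matrices, entry by entry. It takes projections to projections.

\begin{lemma}\label{lem.average}
For each $T\geq2$ there is an even integer $h$ with the following property. Let a graph be colored with $T$ colors so that each vertex and its neighbors all have different colors. Let $f_0,f_1$ be Hermitian matrices whose off-diagonal entries are supported on its edges. Then a direct sum of copies of $f_0,\bar f_0,f_1,\bar f_1$ is unitarily equivalent to a matrix of $h\times h$ blocks, indexed by the vertices, in which:
\begin{enumerate}
\item[(i)] for $x\neq x'$, every entry of block $(x,x')$ has squared modulus $\frac1{2h}(|f_0(x,x')|^2+|f_1(x,x')|^2)$;
\item[(ii)] block $(x,x)$ is $\frac12\left[\begin{smallmatrix}d_0+d_1&d_0-d_1\\d_0-d_1&d_0+d_1\end{smallmatrix}\right]\otimes I_{h/2}$, where $d_j=f_j(x,x)$.
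\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{type} consists of an index $j\in\{0,1\}$, a choice between $f_j$ and $\bar f_j$, and a string $b_{aa'}\in\{0,1\}^3$ for each pair of colors $a<a'$. There are $2q$ types, where $q=2\cdot8^{\binom T2}$. Define $b'_{aa'}$ by flipping the second bit of $b_{aa'}$ if $j=0$, and the first and third bits if $j=1$.

For an edge $xx'$ with colors $a<a'$, put $\varphi=(\varphi_0,\varphi_1,\frac\pi2)$, where $\varphi_j$ is an argument of $f_j(x,x')$. This edge gives the angle $b_{aa'}\cdot\varphi$ to $x$ and the angle $b'_{aa'}\cdot\varphi$ to $x'$. Let $\theta_x$ be the total angle given to $x$. The matrix of the type is the chosen $f_j$ or $\bar f_j$, conjugated by $\operatorname{diag}(e^{\rmi\theta_x})$. Modulo $\pi$, its $(x,x')$ entry has argument
\[
\pm\varphi_0\pm\varphi_1+j\tfrac\pi2+\psi.
\]
Here $\psi$ is determined by the strings used at $x$ and at $x'$ for the other pairs of colors. For either value of $j$, these strings and the two signs are jointly uniformly distributed. Hence there is a perfect matching between the types with $j=0$ and those with $j=1$, depending only on $a$ and $a'$, such that matched types have perpendicular $(x,x')$ entries. Let $\iota_{aa'}$ be a map from the types to $\bbF_q$ whose fibers are the matched pairs.

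Choose distinct elements $\xi_{aa'}=\xi_{a'a}$ of $\bbF_q$. Take one copy of the matrix of type $y$ for each polynomial $z$ over $\bbF_q$ of degree at most $2T-4$. This makes $h=2q^{2T-2}$ copies in all. At a vertex of color $a$, label the copy $(y,z)$ by the vector in $\bbF_q^{T-1}$ whose coordinate $a'\neq a$ is
\[
z(\xi_{aa'})+\iota_{aa'}(y)\ \text{ if }a<a',\qquad z(\xi_{aa'})\ \text{ if }a>a'.
\]
Each label is carried by $w=2q^{T-1}$ copies, half of them with $j=0$. List that half first, and conjugate these $w$ coordinates by the normalized Sylvester matrix. This gives (ii).

A label at color $a$ and a label at color $a'$ together determine $\iota_{aa'}(y)$. Given $y$, they also determine $2T-3$ values of $z$, and hence $z$. So exactly two copies carry both labels, and their types are matched. Since $w^2=2h$, (i) follows from~\eqref{eq.perp}.
\end{proof}

A \emph{cube} is a copy of the graph on $\{0,1\}^t$ in which strings are adjacent when they differ in one coordinate. Its \emph{halves} are the even and the odd strings. Its $j$th \emph{class} consists of the edges that change coordinate $j$. Each half and each class has
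\[
m=2^{t-1}
\]
members. A Hermitian matrix \emph{has parameter $z\in\bbC^t$} on a cube if its entry from $e$ to $e'$ is $\pm z_j$ whenever $e'$ arises from $e$ by changing coordinate $j$ from $0$ to $1$, and its entries between distinct nonadjacent strings vanish. The signs will play no role.

\begin{lemma}\label{lem.cube}
For every unit vector $x\in\bbR^t$ there are flat $m\times m$ unitaries $W,W'$ such that $W^*W'$, with rows and columns indexed by the two halves of a cube, equals $\pm x_j$ on class $j$ and is zero off the edges.
\end{lemma}

\begin{proof}
The case $t=1$ is trivial. Write $x=(x'\cos\varphi,\sin\varphi)$ with $\|x'\|=1$, and let $W,W'$ serve for $x'$. Put $U=W^*W'$, $F=\frac1{\sqrt2}\left[\begin{smallmatrix}1&\rmi\\1&-\rmi\end{smallmatrix}\right]$ and $O=\left[\begin{smallmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{smallmatrix}\right]$. Both $F$ and $FO$ are flat. Hence so are $(F\otimes I)(W\oplus W')$ and $(FO\otimes I)(W'\oplus W)$. The adjoint of the first times the second is
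\[
\begin{bmatrix}\cos\varphi\,U&\sin\varphi\,I\\-\sin\varphi\,I&\cos\varphi\,U^{\rmT}\end{bmatrix},
\]
which has the required form.
\end{proof}

We now come to the main result of this section. What matters is that $\delta$ stays fixed while $p_0$ and $\beta$ vary continuously.

\begin{theorem}\label{thm.sparse}
Given $\varepsilon\in(0,\frac12]$ and $t$, there are integers $\delta$ and $\ell$ for which the following holds. Let $p_0\in[\frac\varepsilon2,\frac12]$, $\beta\in(0,t]$, $\tau=p_0(1-p_0)/(\delta+\beta)$ and $B\geq5$. There is a set of points, divided into $B$ consecutive \emph{bags} of size $\ell$, each a disjoint union of cubes. There is also a graph of \emph{cross edges}, of maximum degree $\delta$, whose edges join distinct cubes in equal or consecutive bags. Between two half-cubes, either all or none of the possible cross edges are present.

For every choice of vectors $z(C)\in\bbC^t$ with $\|z(C)\|^2=\beta\tau$, one for each cube $C$, there is a projection indexed by the points such that:
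\begin{enumerate}
\item[(i)] its entries between cubes $C$ and $C'$ depend only on $z(C)$ and $z(C')$, and vanish unless their bags are equal or consecutive;
\item[(ii)] each point outside the first two and last two bags lies on $\delta$ cross edges. Its row has diagonal entry $p_0$, has modulus $\sqrt\tau$ on the cross edges, has parameter $z(C)$ on its own cube $C$, and is otherwise zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix powers of two $k_0\geq8/\varepsilon$ and $k\geq\max\{32k_0,4t/\varepsilon^2\}$. The construction will give $\delta\geq k$, so the numbers $d_\pm=p_0\pm\sqrt{\beta\tau}$ lie in $[\frac\varepsilon4,\frac34]$. Let $d$ be either one, and put $\rho=d(1-d)$ and $w=\rho/(6k-4)$.

\emph{Step 1: a banded projection.} Take $(B-1)k/k_0$ blocks of $k_0$ vertices. Give block $i$ the diagonal entries $u_{i-1}$ and $1-u_i$, together with zeros and ones. Here $u_0=0$, and $u_i\in[0,1)$ and the number of ones are chosen to make the sum $k_0d$. Join the entry $1-u_i$ to the entry $u_i$ of the next block so as to form a $2\times2$ projection, using one extra vertex at the end. Conjugate each block by the unitary Fourier matrix, which makes its diagonal constantly $d$.

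Gather the blocks into $B-1$ \emph{segments} of $k$ vertices. Pad the extra vertex with zero rows to make segment $B$, and conjugate that segment by a Fourier matrix too.

\emph{Step 2: tuning averages.} Suppose two diagonal entries of a Hermitian matrix are equal. After a change of phase the entry between them is imaginary, and then real rotations of these two coordinates preserve the diagonal. So, up to phases, any permutation of a set on which the diagonal is constant is reached by a continuous path that preserves the diagonal. We apply the intermediate value theorem along such paths.

For $i\leq B-2$, let $E_i$ be the sum of the squared moduli of the entries from segment $i$ to segment $i+1$. Initially $E_i\leq k_0\rho<k^2w$. Consider the last $k/2-k_0$ vertices of segment $i$ together with the first $k/2-k_0$ of segment $i+1$. At least $k-4k_0$ rows of this set are supported in it. A uniformly random permutation of the set therefore gives $E_i$ a mean of at least $(k-4k_0)\rho/4>k^2w$. Thus we can arrange $E_i=k^2w$. The sets used for different $i$ are separated by two blocks, so these adjustments do not interfere.

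For $2\leq i\leq B-2$, the off-diagonal squared moduli within segment $i$ now sum to $k\rho-2k^2w$, so their average is $4w$. Identify the segment with the leaves of a binary tree. The \emph{level} of two leaves is the depth of their last common ancestor. Under a random permutation of the segment, the average over the top level has mean $4w$. We can therefore make it equal $4w$. Next permute within each of the two subtrees, and so on. No step changes the totals already fixed, so in the end every level has average $4w$.

\emph{Step 3: averaging.} The automorphism group $G$ of the tree is a $2$-group, transitive on leaves and on the pairs of each level. Let $G\times G$ act with one factor on all even segments and the other on all odd segments. Combine the $|G|^2$ permuted projections in pairs by Lemma~\ref{lem.average}, then combine the results in pairs, and so on. Finally combine the two results for $d_+$ and $d_-$.

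In the first round, the graph joins all vertices in equal or consecutive segments. Its $3k$ colors record the segment modulo $3$ and the place within it. Each later round uses the blow-up of the previous graph and coloring.

In the resulting projection, the indices over each original vertex come in pairs. Over segments $2,\dots,B-2$, each pair carries the matrix $\left[\begin{smallmatrix}p_0&\sqrt{\beta\tau}\\\sqrt{\beta\tau}&p_0\end{smallmatrix}\right]$. In these rows, the entries between distinct original vertices have one squared modulus between consecutive segments, and four times that value within a segment.

\emph{Step 4: removing the factor four.} For each $(a,a')\in\{1,\dots,k\}^2$, tensor with $I_2$. Conjugate by the normalized $2\times2$ Sylvester matrix at all indices over vertex $a$ of an even segment or vertex $a'$ of an odd segment. An entry with exactly one end among these is replaced by entries of half its squared modulus, and any other entry is just duplicated. Halving occurs $2k$ times for distinct vertices of one segment, and $2k-2$ times for vertices of consecutive segments. So the two moduli become equal.

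\emph{Step 5: cubes.} Tensor with the identity on $(\bbC^m)^{\otimes3k}$, with one factor for each original color. A cube $C$ is specified by a pair of indices from Step 3, as duplicated in Step 4, together with a coordinate in every factor except that of its own color. On that factor, conjugate the two members of the pair by the matrices $W$ and $W'$ of Lemma~\ref{lem.cube} for $x_j=|z_j(C)|/\sqrt{\beta\tau}$. Then conjugate by diagonal phases, linear in the string, to give class $j$ the argument of $z_j(C)$.

Adjacent original vertices use different factors. Each new entry between them is thus zero, or an old entry times two entries of flat unitaries. These entries join half-cubes completely, and we call their positions the cross edges. Their pattern depends only on $k$ and $t$, which defines $\delta$ and $\ell$. In the rows in (ii) they have a common squared modulus $\tau'$. Since the matrix is a projection, $p_0=p_0^2+\beta\tau+\delta\tau'$, and so $\tau'=\tau$.
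\end{proof}

\section{Spreading entries with Hadamard matrices}

In a Steiner ETF, exactly one entry of the sparse projection joins any two groups. The next lemma lets many entries do so, by giving them disjoint supports.

\begin{lemma}\label{lem.slots}
Let $Q\geq2\Delta+2$ be a power of four. There is a power of two $L=L(\Delta,Q)$ with the following property.

Let a graph of maximum degree at most $\Delta$ have its vertices divided into independent \emph{groups}, and each group divided into \emph{bunches} of size at most $\Delta$. Assume that the neighbors of a vertex in any one group lie in one bunch. Let each edge be called \emph{wide} or \emph{narrow}, and let each narrow edge have a \emph{slot} in $\bbF_Q$. Assume that at most two edges between any two groups share a slot.

Then there are flat real orthogonal $L\times L$ matrices $U_x$, and for each pair of groups a map $\sigma:\{1,\dots,L\}^2\to\bbF_Q$, such that for every edge $xx'$ from the first group to the second:
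\begin{enumerate}
\item[(i)] if it is wide, then $U_xU_{x'}^{\rmT}$ is flat;
\item[(ii)] if it has slot $i$, then $U_xU_{x'}^{\rmT}$ is $\pm\sqrt{Q/L}$ where $\sigma=i$ and is zero elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that the bunches are singletons, so the edges between two groups form a matching. Greedily color the pairs of groups with $4Q\Delta+1$ colors so that the narrow edges at any vertex get different colors.

Fix a color. Contracting the narrow edges of that color leaves a graph of degree at most $2\Delta$. So there are $\theta_x\in\bbF_Q\setminus\{0\}$ that agree across the contracted edges and differ across all other edges. Let $H$ be the Sylvester matrix of order $Q$. Let $H'$ be $H$ with its columns multiplied by the bent function, so that $HH'^{\rmT}$ has entries $\pm\sqrt Q$. At one end of each contracted edge put $(H_x,i_x)=(H',i)$, where $i$ is its slot. At all other vertices put $(H_x,i_x)=(H,0)$. Define an orthogonal matrix indexed by $\bbF_Q^2$ by
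\[
O_x\big((a,\mu),(y,z)\big)=Q^{-1/2}H_x(\mu,y)\,\mathbf 1[a=z+\theta_xy+i_x].
\]
If $\theta_x\neq\theta_{x'}$, then $O_xO_{x'}^{\rmT}$ is flat, because nonparallel lines meet once. Across a contracted edge it is $\pm Q^{-1/2}$ where $a+a'=i$, and zero elsewhere. Multiply every $O_x$ on the right by the transpose of one such matrix with $\theta=0$. This makes it flat and preserves the products. The tensor product over all colors is the required $U_x$, with $\sigma=a+a'$ read in the factor of the pair's color.

In general, let $\bbF$ be a finite field of characteristic two with $|\bbF|>\Delta^2$. Choose $\lambda(x)\in\bbF$ injective on each bunch. Choose $\lambda'(x)\in\bbF$ constant on each bunch and different on adjacent bunches. Take copies of the graph indexed by $(y,z)\in\bbF^2$. Split each group into $|\bbF|$ parts, putting $(x,y,z)$ in part $z+\lambda(x)+y\lambda'(x)$.

Each edge now has exactly one copy between any two parts of its two groups, and the edges between two parts form a matching. The first case, applied to the parts, gives matrices $U_{x,y,z}$. With $H$ now the Sylvester matrix of order $|\bbF|$, let $U_x$ have blocks
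\[
U_x\big((a,\mu),(y,z)\big)=|\bbF|^{-1/2}H(\mu,y)\,\mathbf 1[a=z+\lambda(x)+y\lambda'(x)]\;U_{x,y,z}.
\]
For an edge $xx'$, each block of $U_xU_{x'}^{\rmT}$ is $\pm|\bbF|^{-1}U_{x,y,z}U_{x',y,z}^{\rmT}$, where $(y,z)$ is the unique copy joining the two parts. This gives (i) and (ii). A common right multiplication by a normalized Sylvester matrix in $z$ makes each $U_x$ flat.
\end{proof}

The next lemma will attach the $s$ subspaces left over when $N$ is not a multiple of the group size.

\begin{lemma}\label{lem.border}
Let $b\geq4$, $s>15^b$ and $\kappa\in[-1,1]$. Let $W$ be a multiple of $3\cdot15^b$, with $s/W$ sufficiently small in terms of $b$. There is an $s\times W$ matrix $\Xi$ with unimodular entries and
\[
\Xi\Xi^*=WI+\kappa(J-I),
\]
and a symmetric set of integers $\calJ\subset[-0.9W,0.9W]$ of size $O(b^23^{-b}W)$, such that the $(i,j)$ entries of $\Xi^*\Xi$ and $\Xi^*J\Xi$ vanish unless $i-j\in\calJ$. The implied constant is absolute.
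\end{lemma}

\begin{proof}
For $h\geq1$ and $u\in[-1,1]$, there is a matrix $Y(h,u)$ with unimodular entries, $h$ rows and at most $4h$ columns, whose distinct rows have inner product $u$. To see this, let $H$ consist of $h$ nonconstant rows of a Sylvester matrix of order $h'\in(h,2h]$. Delete its all-ones column and append $\cos\varphi\,J+\rmi\sin\varphi\,H$. The inner product is then $h'\cos^2\varphi-1$.

Write $s=3^bs_3+5^bs_5$ with $s_3,s_5\geq1$, and put $W'=W/3$. For $q\in\{3,5\}$ we build a matrix $\Xi_q$ with rows indexed by $\bbZ_{s_q}\times\bbZ_q^b$. Begin with these columns:
\begin{itemize}
\item $\zeta\otimes\mathbf1$, for each column $\zeta$ of $Y(s_q,\kappa/3)$;
\item for $1\leq i\leq b$, $q$ copies of $\chi\otimes\zeta\otimes\mathbf1$, for each character $\chi$ of $\bbZ_{s_q}\times\bbZ_q^{i-1}$ and each column $\zeta$ of $Y(q,\kappa/(3s_qq^i))$.
\end{itemize}
In the sum of their outer products, the terms $\frac\kappa3I\otimes(J-I)\otimes J$ telescope. That sum is therefore
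\[
\tfrac\kappa3(J-I)+I\otimes\sum_\psi n_\psi\psi\psi^*,
\]
where $\psi$ runs over the characters of $\bbZ_q^b$ and the $n_\psi$ are nonnegative integers of size $O_b(s)$. For each $\psi$, take $s_q$ rows of the unnormalized Fourier matrix of order $W'/q^b-n_\psi$, and add the column $\zeta\otimes\psi$ for each of its columns $\zeta$. Now $\Xi_q\Xi_q^*=W'I+\frac\kappa3(J-I)$. In particular, there are $W'$ columns.

Number the characters $\psi$ in base $q$. Each column lies in the sum of the spaces $\bbC^{s_q}\otimes\psi$ over $\psi=\psi_0+aq^{i-1}$, $0\leq a<q$, for some $\psi_0$ and $i$, or in the single space with $\psi=\psi_0$. Sort the columns by $\psi_0$, starting with an all-ones column. The index of a column is then within $2W'/q^b$ of $\psi_0W'/q^b$. For two nonorthogonal columns, the difference of their $\psi_0$ takes one of $O(b^2)$ values, each of modulus at most $\frac45q^b$. A column that is not orthogonal to $\mathbf1$ has $\psi_0=0$.

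Stack $\Xi_3$ on $\Xi_5$ and repeat each column three times. Multiply the lower parts of the three copies by the cube roots of unity. For the first column, use instead three unimodular numbers with sum $\kappa$. The result is $\Xi$, and the preceding paragraph gives $\calJ$.
\end{proof}

\section{Constructions of complex equi-isoclinic tight fusion frames}

This section proves Theorem~\ref{thm.main}(a). No estimate in it depends on $R$, or on $p\in[\varepsilon,\frac12]$.

\subsection{Parameters}\label{sec.parameters}

Put $t=20001$, take $\delta$ and $\ell$ from Theorem~\ref{thm.sparse}, and put $\Delta=\delta+t+2^t$. Then choose, in this order, a large power of four $Q$, the number $L=L(\Delta,Q)$, a large power of four $M$, and a large integer $b$. Each is large in terms of $\varepsilon$ and the earlier choices. Asymptotic notation refers to $N\to\infty$ with these fixed.

By Lemma~\ref{lem.parameters} in the appendix, we can write
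\[
N=nV+s,\qquad n=Lr,\qquad V/r\to(\delta+\tfrac t2)/Q,\qquad s\to\infty,\qquad s=o(V).
\]
Here $V=3W$ is an odd multiple of $9\cdot15^b$, and $n/M$ is the order of a real Hadamard matrix. Define
\begin{equation}\label{eq.parameters}
p_0=p-\sqrt c,\qquad\tau=\frac{cn^2}{LQ},\qquad\beta=\frac{p_0(1-p_0)}\tau-\delta,\qquad y=\frac{n\sqrt c}{\sqrt M}.
\end{equation}
Then $\tau=p(1-p)/(\delta+\frac t2)+o(1)$, so $\theta:=\beta-\frac t2$ is $o(1)$. We may assume $Q\tau\geq1$ and $y\leq\varepsilon/100$.

Apply Theorem~\ref{thm.sparse} with the least $B$ for which at least $r-M/L$ points satisfy (ii). Call the first $r-M/L$ such points \emph{kept}, and call the remaining points, at most $5\ell$ of them, \emph{outer}. Let $\omega$ be the absolute constant defined in Section~\ref{sec.shapes}. The \emph{core} consists of $\omega g$ cubes, each at least four bags away from every outer point, with $g$ as large as possible. A \emph{buffer} point is a noncore point with a cross edge to the core. The other kept points are \emph{loose}.

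The number of noncore points is bounded in terms of $\varepsilon$. Outer points have zero entries against all core and buffer points. Fix the parameters of the noncore cubes once and for all.

\subsection{A projection with the required diagonal}\label{sec.diagonal}

For each \emph{position} $v\in\{0,\dots,RV-1\}$, take $L$ equal copies of the projection of Theorem~\ref{thm.sparse}. Its core parameters will be chosen later and may depend on $v$. Divide the positions into $R$ \emph{sheets} of $V$ consecutive positions, and each sheet into $W$ \emph{runs} of three.

Let $A=p_0I+\sqrt cJ$, of order $s$. The diagonal entries of $A-A^2$ equal $c(N-s)=3cnW$. The others equal $(1-2p_0)\sqrt c-sc$, which is at most $3cn$ in modulus. So Lemma~\ref{lem.border} gives $X=\sqrt{3cn}\,\Xi$ with $XX^*=A-A^2$. It follows that
\begin{equation}\label{eq.border}
\begin{bmatrix}A&X\\X^*&X^*A^{-1}X\end{bmatrix}
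\end{equation}
is a projection. Add one copy of it for each sheet. Its first $s$ indices are \emph{border} points. Each of its other $W$ indices is the \emph{anchor} of one run. An anchor has diagonal entry $z\leq3cns/p_0=o(1)$. Since $A^{-1}$ is a combination of $I$ and $J$, the entry between anchors $i$ and $j$ vanishes unless $i-j\in\calJ$.

We want each position to have $M$ further \emph{special} points, indexed by $\bbF_2^{\log_2M}$, whose diagonal entries are $p_0$ plus $y$ times the bent function. The one indexed by $0$ is the \emph{port}. Each position will then have $n$ points, with total diagonal $np_0+y\sqrt M=np$.

In run $j$, collect the copies of the outer points. Add two points with diagonal entries $u_{j-1}$ and $1-u_j$, and add isolated points with diagonal entries $0$ or $1$, to make $3M-1$ points in all. As in Step 1 of Theorem~\ref{thm.sparse}, join $1-u_j$ to the entry $u_j$ in the next run. We do this across the boundaries of sheets as well. Starting from $u=0$, choose $u_j\in[0,1)$ and the number of ones so that these points and the anchor have the trace required of the $3M$ special points.

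The last $u_j$ is zero. This is because the desired total trace $pNR=D$ is an integer, as is the trace of every projection used. So we have a projection.

By Lemma~\ref{lem.horn}, a unitary on these $3M-1$ points gives $3M-3$ of them the diagonal entries required of the nonports. It gives the other two the value $\frac12(3p_0+3y-z)$. Diagonalize the $2\times2$ block of these two, and mix them with the anchor by the $3\times3$ Fourier matrix. This produces the three ports.

Call the resulting projection $\Pi$. Among nonborder points, a border point has nonzero entries only against the ports of its sheet, and all of those have modulus $\sqrt{cn}$.

A nonzero off-diagonal entry of $\Pi$ is \emph{irregular} if neither of its ends is a core point or a border point. By Theorem~\ref{thm.sparse}(i), the unitaries above and all irregular entries can be fixed independently of the core parameters. The positions of the ends of an irregular entry differ by an element of $\calS=\{-5,\dots,5\}$, unless both ends are ports. In that case they differ by an element of $\calF_0=(3\calJ+\{-2,\dots,2\})\cup\calS$.

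\subsection{Sites, groups and irregular entries}\label{sec.irregular}

We move each nonborder point from its position $v$ to a \emph{site} $v+o\in\bbZ_{RV}$, where $o$ is an integer \emph{offset}. The \emph{group} of a site is its residue modulo $V$. The \emph{direction} of an entry is the difference of the sites of its ends.

All ports have offset $0$. Each core or buffer point has one offset, shared by all positions and all $L$ copies. Each nonport special point, and each of the $L$ copies of a loose point, has a separate offset for each residue of the position modulo $15$. Noncore offsets are multiples of $15$. Thus every site receives one point of each kind, $n$ in all.

Choose the noncore offsets so that the sets $o-o'+\calS$, over all ordered pairs of these offsets, are disjoint modulo $V$ from each other and from $\calF_0$. This can be done greedily, also keeping $o-o'\notin\calS-\calS$. Indeed, each new offset must avoid $O(|\calF_0|+1)$ residues, with a constant independent of $b$, and $|\calF_0|/V$ is small when $b$ is large.

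Let $\calF$ be the union of $\calF_0$ and these sets. By taking $b$ large, we make $|\calF|/V$ as small as we wish. A direction is \emph{reserved} if it is congruent modulo $V$ to an element of $\calF$. In particular, $0$ is reserved.

No irregular entry lies within a group. Moreover, all irregular entries from one given group to another have the same direction and join the same two kinds of point. Unless both ends are ports, this follows from the disjointness above. For ports, the only possible conflict is between the first and last runs of a sheet. Those runs are joined across sheets, but not within a sheet, since $W-1\notin\calJ$.

We now describe the final conjugation. Let $H$ be a Hadamard matrix of order $n/M$ with first column all ones, tensored with the Sylvester matrix of order $M/L$ and then normalized. It has order $r$. Tensor its first $M/L$ columns with the normalized Sylvester matrix of order $L$. This gives the characters of $\bbF_2^{\log_2M}$, with repeated rows, and we assign them to the special points. Assign one of the other columns $h_x$ to each kept point $x$, and assign the columns of $h_x\otimes U_x$ to its $L$ copies at a site. Here $U_x$ is flat, real and orthogonal, and depends only on $x$ and the group. For loose points it is arbitrary. For core and buffer points it will come from Lemma~\ref{lem.slots}, with the entries between buffer points declared wide.

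Let $P$ be $\Pi$ conjugated at every site by this flat $n\times n$ orthogonal matrix. Within a site, $P$ is $p_0I$ plus $\sqrt c$ times a $\pm1$ matrix with unit diagonal. Between a site and a border point, $P$ has modulus $\sqrt c$ if they belong to the same sheet, and is zero otherwise.

Now let $f$ be an irregular entry between two sites. It contributes $\pm\zeta$ to every entry of $P$ between them, where $\zeta=f\sqrt L/n$ for two buffer points and $\zeta=f/n$ otherwise. By~\eqref{eq.parameters},
\begin{equation}\label{eq.zeta}
|\zeta|^2\leq L/n^2\leq c.
\end{equation}
A narrow edge with entry $f$ contributes $\pm f\sqrt{c/\tau}$ on its slot. We call $|f|^2/\tau$ its \emph{weight}. Thus cross edges have weight $1$, and the $t$ class weights of a cube must sum to $\beta$.

\subsection{Shapes for the core cubes}\label{sec.shapes}

Each core cube gets a shape, which specifies its offsets up to a common translation. Whatever translation we later choose, every translate of the shape in $\bbZ_{RV}$ is occupied by the cube from exactly one position. We index its parameters by these translates.

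A \emph{hub} of direction $d$ is a cube whose translate at $v$ has its even half at $v$ and its odd half at $v+d$. Read from $v$ to $v+d$, half of the entries of class $j$ are $\pm z_j$ and half are $\pm\bar z_j$.

A \emph{quadrilateral} on $(v_1,v_2,v_3,v_4)$ consists of two cubes with equal parameters. The string $e$ goes to $v_1,v_2,v_3,v_4$ according as $(e_1,e_2+\dots+e_t)$ is $(0,0),(1,0),(1,1),(0,1)$ modulo $2$. Class $1$ gives a \emph{batch} of $m$ edges from $v_1$ to $v_2$ and another from $v_4$ to $v_3$, all with entries $\pm z_1$. Each other class gives one batch on each of the other two sides. For some $\xi\in[-\frac12,\frac12]$, which may vary with the translate, classes $1,2,3$ have weights
\[
\tfrac12+\xi,\qquad\tfrac12+\tfrac{\theta-\xi}2,\qquad\tfrac12+\tfrac{\theta-\xi}2.
\]
Their batches are called \emph{variable}. Half of the remaining classes have weight $1$ and half have weight $0$. The total is $\beta$.

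We use these shapes as follows.
\begin{itemize}
\item There are $g$ \emph{feeders}. A feeder consists of quadrilaterals on $(v_1,v_2,v_3,v_4)$ and $(v_1,v_2,v_4,v_3)$. Its \emph{free side} is $v_1v_2$, and its direction is $v_2-v_1$.
\item For each of the five other pairs $v_iv_j$ of a feeder, there is a \emph{couple} of hubs with directions $v_j-v_i$ and $2(v_j-v_i)$. We fix an expander on the $5g$ couples.
\item For any two hubs in equal or adjacent couples, with directions $d$ and $d'$, there are $200$ \emph{links}. A link is a quadrilateral on $(v,v+d,v+d+d',v+d')$.
\end{itemize}
The number of cubes is $\omega g$ for an absolute constant $\omega$. Assign these roles to the core cubes so that all cubes adjacent to buffer points are hubs.

Every side of a quadrilateral, except a free side, lies along a designated hub. Pair each variable batch on such a side with its own class of that hub. Give that class the weight $1$ minus the weight of the batch. A hub uses an even number of classes in this way, at most $21\cdot200\cdot4+2<t$. Give its remaining classes weights $0$ and $1$ as equally as possible. The extra class has weight $1$ in the first hub of each couple and weight $0$ in the second. The weights of a hub need not yet sum to $\beta$; we correct this in Section~\ref{sec.balance}.

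Apart from one exception in Section~\ref{sec.fill}, the parameters of quadrilaterals are real and those of hubs are imaginary. By~\eqref{eq.perp}, a batch and its paired class then fill $m$ slots exactly, with two edges in each slot. A cross edge meeting the core fills one slot by itself, as does an edge of a class of fixed weight $1$.

\subsection{Placing the core}\label{sec.place}

Let $\calD$ be the set of nonzero residues modulo $V$, up to sign. The \emph{load} of $d\in\calD$ is the number of slots filled as just described between two groups that differ by $d$. The \emph{supply} of $d$ is $2m$ times the number of feeders whose direction reduces to $d$. Call two core cubes or buffer points \emph{close} if they are adjacent or have a common neighbor, in the graph obtained by contracting each core cube.

\begin{lemma}\label{lem.place}
The shapes and translations can be chosen so that:
\begin{enumerate}
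\item[(i)] no hub, and no cross edge meeting the core, has a reserved direction;
\item[(ii)] close cubes or buffer points from one position share no group;
\item[(iii)] every $d\in\calD$ has a load divisible by $m$, and $\operatorname{load}(d)\leq Q\leq\operatorname{load}(d)+\operatorname{supply}(d)$;
\item[(iv)] every element of $\calF$ that is nonzero modulo $V$ is the direction of at least $Q/m$ feeders.
\end{enumerate}
\end{lemma}

\begin{proof}
Divisibility is automatic. Batches and hub classes have $m$ edges. Half-cubes are joined completely and meet each site in a multiple of $m/2$ points. A buffer point is joined to whole halves of hubs.

The total load does not depend on the placement. To compute it, set $\theta$ and every $\xi$ to zero. The edges meeting the core then have total weight $(1+o(1))r(\delta+\frac t2)/2=(1+o(1))Q|\calD|$ per position. All of this is load, except for the weight $mg$ on the free sides. Since $2m\omega g\sim r$,
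\[
mg=(\gamma+o(1))Q|\calD|,\qquad\text{total load}=(1-\gamma+o(1))Q|\calD|,\qquad\gamma=\frac1{\omega(\delta+t/2)}.
\]

Call $\lfloor\alpha g\rfloor$ of the feeders \emph{late}, together with their hubs and all links that meet those hubs. Everything else is \emph{early}. The late load consists of the load along late hubs and the cross edges at late cubes. Choose $\alpha\in(0,\frac18]$, depending only on $\varepsilon$, so that it totals at most $\frac\gamma8Q|\calD|$. Put $\eta=\alpha\gamma/16$.

We use the following procedure first for the early objects and then for the late ones, once their feeders have been given directions. For each feeder choose $v_3$ and $v_4$ uniformly modulo $V$, conditioned on its ten hubs having unreserved directions. Apply Lemma~\ref{lem.round} to the loads along these hubs. Next color the cubes with a bounded number of colors so that close cubes differ, and treat one color at a time. Translate each cube uniformly modulo $V$, conditioned on (i) and (ii) holding against everything already placed. Apply Lemma~\ref{lem.round} to the loads of the newly determined cross edges.

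Before conditioning, each relevant direction is uniform modulo the odd number $V$. Since $|\calF|/V$ is small, conditioning discards at most a fraction $\eta/2$ of the options. So the procedure adds to each $d$ at most $1+\eta$ times the average load it adds, plus an error bounded in terms of $\varepsilon$ alone.

Spread the directions of the early feeders evenly over $\calD$. For large $Q$ this gives every $d$ a supply of at least $\frac32\gamma Q$. Run the procedure, and let $\Lambda$ be the average of the resulting early loads $\Lambda(d)$. Then
\[
(1-\tfrac98\gamma-o(1))Q\leq\Lambda\leq(1-\gamma+o(1))Q,\qquad\Lambda(d)\leq\Lambda+2\eta Q.
\]
Hence $\sum_d(\Lambda-\Lambda(d))_+\leq2\eta Q|\calD|$. Assign $\lceil(\Lambda-\Lambda(d))_+/2m\rceil$ late feeders to each $d$, and assign those required by (iv). This uses at most $(\eta Q/m+1)|\calD|+|\calF|Q/m<\lfloor\alpha g\rfloor$ of them. Give the others any directions that are nonzero modulo $V$, and run the procedure again.

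Every load is now at most $\Lambda+2\eta Q+\frac\gamma4Q\leq Q$. Load plus supply is at least $\Lambda+\frac32\gamma Q\geq Q$.
\end{proof}

\subsection{Filling the slots}\label{sec.fill}

We next fix the weights on the free sides. These determine all weights of the feeders.

For an unreserved $d\in\calD$, choose $(Q-\operatorname{load}(d))/m$ of the free batches over $d$. Give them weight $1$ in every translate, with one slot for each edge. Give the other free batches over $d$ weight $0$ and no slots. All $Q$ slots are now filled.

Now take two distinct groups whose difference is reserved. They carry no load. Let $d\in\calF$ be the common direction of the irregular entries from the first to the second. If there are none, take any $d\in\calF$ with the right residue. Select $Q/2m$ feeders of direction $d$, and give their $Q$ free edges one slot each. All other free batches between these groups get weight $0$ and no slots.

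For each of the $R$ pairs of sites $(v,v+d)$ over these groups, let $\pm\zeta$ be the irregular contribution, possibly zero. In the corresponding translates of the selected feeders, give both quadrilaterals a parameter $z_1$ with
\begin{equation}\label{eq.topup}
|z_1|^2/\tau=1-|\zeta|^2/c,\qquad z_1\perp\zeta.
\end{equation}
This is possible by~\eqref{eq.zeta}.

Such a $z_1$ need not be real, and this is the exception mentioned earlier. From $v_3$ to $v_4$, a feeder with a reserved direction has $m$ entries $\pm z_1$ and $m$ entries $\pm\bar z_1$. Give both paired hub classes the same parameter $z\perp z_1$, of the prescribed weight. Together they have $m$ entries $\pm z$ and $m$ entries $\pm\bar z$. Put the first kind in slots with the entries $\pm z_1$, and the second kind with the entries $\pm\bar z_1$. The two entries in each slot are again perpendicular.

\subsection{Balancing the hubs}\label{sec.balance}

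It remains to choose the link parameters so that the weights of every hub sum to $\beta$. Start with $\xi=0$ on every link. Let $x_h(v)$ be the total weight of hub $h$ at $v$, minus $\beta$. Then $\|x_h\|_\infty\leq\frac32+o(1)\leq2$. If $h$ has direction $d$, define an operator on real functions on $\bbZ_{RV}$ by $(S_hf)(v)=f(v)+f(v-d)$. We claim that
\begin{equation}\label{eq.conservation}
\sum_hS_hx_h=0.
\end{equation}

Fix a site $v$, and consider the squared moduli of the entries from $v$ to the other sites. We add them up in two ways.

First give the core cubes any parameters of squared norm $\beta\tau$, so that $\Pi$ is a projection. The squared norms of its rows at $v$ sum to $np$. The entries within the site account for $np^2+n(n-1)c$, and the border accounts for $nsc$. What remains is $n^2c(V-1)$.

Second, use the weights assigned above. Each of the other $V-1$ groups then accounts for $LQ\tau=n^2c$, by Section~\ref{sec.fill}. So the two sums agree. They have the same terms from irregular entries and cross edges, and the same total from each point of a quadrilateral. Their difference is therefore $L\tau m\sum_h(S_hx_h)(v)$, which proves~\eqref{eq.conservation}.

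Suppose the links between hubs $h$ and $h'$, with class $1$ along $h$, are given parameters that sum to a function $\xi_{hh'}$. This changes $x_h$ by $-S_{h'}\xi_{hh'}$ and changes $x_{h'}$ by $S_h\xi_{hh'}$. Put $\xi_{h'h}=-\xi_{hh'}$. Since there are $200$ such links, it suffices to solve
\begin{equation}\label{eq.links}
x_h=\sum_{h'}S_{h'}\xi_{hh'}\quad\text{for all }h,\qquad\|\xi_{hh'}\|_\infty\leq100.
\end{equation}

For a couple $(h,h')$ with directions $d$ and $2d$, put $(E_hf)(v)=\frac12(f(v)-f(v-d))$ and $E_{h'}f=\frac12f$. These operators do not increase the sup norm. They commute with every $S_{h''}$, and
\[
S_hE_h+S_{h'}E_{h'}=I.
\]
Suppose a family $(f_h)$ is supported on one couple, or on two adjacent couples, and satisfies $\sum_hS_hf_h=0$. Let $E'_h=E_h$ on one of these couples and $E'_h=0$ on the other. On their hubs, put $\xi_{hh'}=E'_{h'}f_h-E'_hf_{h'}$. Then $\sum_{h'}S_{h'}\xi_{hh'}=f_h$, and $\|\xi_{hh'}\|_\infty\leq2\max_h\|f_h\|_\infty$.

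We split $(x_h)$ into such families. For each couple $j$ let $e_j=\sum_{h\in j}S_hx_h$, so $\|e_j\|_\infty\leq8$. By~\eqref{eq.conservation} we can apply~\eqref{eq.flow} at each site. This gives functions $\phi_{jj'}$ bounded by $4$. Each edge $jj'$ of the expander contributes the family equal to $E_h\phi_{jj'}$ on $j$ and to $E_h\phi_{j'j}$ on $j'$. Each couple $j$ contributes the family $x_h-E_he_j$ on $j$, which is bounded by $10$. These families have the required form, and they sum to $(x_h)$. Adding their solutions gives~\eqref{eq.links}, since $10\cdot8+20=100$.

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
With these link parameters, all weights lie in $[0,1]$ and the weights of every core cube sum to $\beta$. Hence $\Pi$ is a projection.

The assignment of slots depends on positions only modulo $V$. Form the graph of core and buffer points, with positions taken modulo $V$. Its narrow edges are those with slots, and its wide edges are the nonzero entries between buffer points. A bunch is a buffer point, or the part of one cube in one group. By Section~\ref{sec.irregular} and Lemma~\ref{lem.place}, this graph satisfies the hypotheses of Lemma~\ref{lem.slots}. That lemma supplies the $U_x$, and so defines the projection $P$.

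Sort the indices of $P$ into $N=nV+s$ sets of size $R$. A set consists of one row index taken at the $R$ sites of a group, or of one border index taken in the $R$ sheets.

There are no entries between distinct sites of a group. So, by Section~\ref{sec.irregular}, the diagonal blocks of $P$ are $pI$. The other blocks within a group, and the off-diagonal blocks involving the border, are $\sqrt c$ times diagonal unitaries.

Finally, two row indices in different groups determine a slot. The edges in that slot, and any irregular entries between the groups, all have one direction $d\in\bbZ_{RV}$. The block is therefore supported on the $R$ pairs of sites $(v,v+d)$. On each pair its entry is a single term or a sum of two perpendicular terms. By~\eqref{eq.perp} and~\eqref{eq.topup}, its squared modulus is $c$. So the block is $\sqrt c$ times a monomial unitary, and~\eqref{eq.goal} holds.
\end{proof}

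\section{Constructions of real equi-isoclinic tight fusion frames}

Regard $\bbC$ as $\bbR^2$, and let $K$ denote complex conjugation. For $z\in\bbC$, both $z$ and $Kz$ act as $|z|$ times an orthogonal map. We call these maps \emph{linear} and \emph{antilinear}. Identity~\eqref{eq.perp} applies to two maps of the same kind. A projection with only linear entries has even real rank, so odd dimensions require some antilinear ones.

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
If $D$ is even, regard a complex $\EITFF(D/2,N,R/2)$ as real~\cite{Hoggar}. So let $D$ be odd. We run the construction of Section~5 with the same $p$ and with $R/2$ sheets, making two changes.

The first change concerns the trace. The diagonal entries must now sum to $D/2$. Let $\lambda=e^{2\pi\rmi/3}$, and let $C$ be the circulant matrix with first row $(0,\lambda,\bar\lambda,\bar\lambda,\lambda)$. It is symmetric and satisfies $C\bar C=4I$. Hence, as in~\cite{EtTaoui},
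\[
u\mapsto\tfrac12u+\tfrac14C\bar u
\]
is a real projection on $\bbC^5$. Its diagonal entries are $\frac12$, and its other entries are antilinear. Add one copy of it in Section~\ref{sec.diagonal}. Since $\frac D2-\frac52$ is an integer, the last $u_j$ is again zero.

Choose $\nu\in[2,W/10]$, not divisible by $5$, with $\nu,2\nu,3\nu,4\nu\notin\calJ$. This is possible because $|\calJ|/W$ is small. Treat the five new points as extra outer points of the runs $0,\nu,\dots,4\nu$. These runs are not otherwise joined to each other, and neither are the corresponding runs in any other sheet. After the conjugations of Section~\ref{sec.diagonal}, all entries between these five runs are antilinear, and all other entries are linear.

Enlarge $\calS$ by the numbers $3a\nu+j$ with $|a|\leq4$ and $|j|\leq2$. Its size remains bounded, and its elements are distinct modulo $V$. The positions in the five runs are distinct modulo $15$. So Section~\ref{sec.irregular} goes through. Moreover, the irregular entries between any two groups are all linear or all antilinear.

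The second change supplies antilinear feeders. For each direction in Lemma~\ref{lem.place}(iv), call $Q/2m$ of the feeders \emph{twisted}. Also call twisted the hubs along their sides $v_1v_3$ and $v_1v_4$. In Section~\ref{sec.fill}, select twisted feeders where the irregular entries are antilinear, and untwisted ones elsewhere. For an antilinear contribution $\pm K\zeta$, choose $z_1$ by~\eqref{eq.topup} as before. Section~\ref{sec.balance} involves only moduli, so it is unchanged.

Before forming $P$, conjugate $\Pi$ by $K$ at the following core points:
\begin{itemize}
\item the points of a twisted feeder at its corner $v_1$;
\item the odd half of a twisted hub;
\item the strings $e$ of a link between $h$ and $h'$, with class $1$ along $h$, for which $\pi_he_1+\pi_{h'}(e_2+\dots+e_t)$ is odd. Here $\pi_h$ is $1$ if $h$ is twisted and $0$ otherwise.
\end{itemize}
This is a real orthogonal conjugation. It preserves the diagonal, the irregular entries and all weights.

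A slot along a twisted hub now holds $K$ times a real number and $K$ times an imaginary number, or a single edge of weight $1$. Entries along untwisted hubs change at most in sign. The free side of a twisted feeder holds $\pm Kz_1$, which matches $\pm K\zeta$. A cross edge is alone in its slot, so its kind does not matter.

Every nonzero off-diagonal entry of $P$ is therefore $\sqrt c$ times an orthogonal map of $\bbR^2$, in the same monomial pattern as before. Thus $P$ is a real projection satisfying~\eqref{eq.goal}.
\end{proof}

\appendix
\section{Choice of the group size}

\begin{lemma}\label{lem.parameters}
Fix a positive integer $L$, an odd positive integer $V_0$, a power of two $\mu$ and a rational $\lambda>0$. Every large $N$ can be written as $LrV+s$, where $V$ is an odd multiple of $V_0$ and $r/\mu$ is the order of a real Hadamard matrix, in such a way that $V/r\to\lambda$, $s\to\infty$ and $s=O(N^{0.46})$.
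\end{lemma}

\begin{proof}
Put $X=(N-\lfloor N^{1/3}\rfloor)/L$, and choose $a$ with $\frac12X^{0.21}<2^a\leq X^{0.21}$. Let $r_1$ be a multiple of $2^a$ within $2^a$ of $\sqrt{X/\lambda}$. Let $V_1$ be the least odd multiple of $V_0$ with $r_1V_1\geq X$. Then $V_1-\lambda r_1=O(2^a)$ and $r_1V_1-X=O(\sqrt X)$.

Write $\lambda=\lambda_1/\lambda_2$ with positive integers, and put $h=2^{a+1}V_0$. For $j\geq0$, let $r=r_1-j\lambda_2h$ and $V=V_1+j\lambda_1h$. Then
\[
rV=r_1V_1+jh(\lambda_1r_1-\lambda_2V_1)-\lambda_1\lambda_2h^2j^2,
\]
and the coefficient of $j$ is $O(h^2)$. So the least $j$ with $rV\leq X$ is $O(X^{1/4}/h)$. For this $j$ we have $X-rV=O(hX^{1/4})=O(X^{0.46})$ and $V/r\to\lambda$. Finally $r=2^au$ with $u=O(X^{0.29})$. Since $\frac23\cdot0.29<0.21$, statement~\eqref{eq.craigen} applies to $r/\mu$.
\end{proof}

\end{document}
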